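\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exact Propagation of Global Analytic Singularities for Schr\"odinger Equations with Non-Quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $1/2$-Gelfand-Shilov singularities of solutions of $\p_tu+P(t)u=0$ on $\R^n$, where $P(t)$ is a microlocal operator with an analytic symbol of quadratic growth, whose principal part $q$ satisfies $\re q\ge0$. We prove that a singularity survives if and only if $\re q$ vanishes on its trajectory under the Hamilton flow of $\im q$. This extends a theorem of F.~White from quadratic forms to all homogeneous analytic Hamiltonians of degree two. It follows from a uniform two-sided estimate for the phase space decay of solutions. We show that the conditions on the sign, the order and the analyticity of the symbol cannot be dropped. We also treat Weyl quantizations of homogeneous symbols, and give a microlocal version for differential operators.
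\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

The subject of this paper is the initial value problem
\begin{equation}\label{ivp}
\begin{cases}
\p_tu+P(t)u=0,\quad 0\le t\le T,\ x\in\R^n,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $P(t)$ has a complex symbol of quadratic growth on $\R^{2n}$. In the model case, $P=q^w(x,D)$ is the Weyl quantization of a quadratic form with $\re q\ge0$. For this case White \cite{W} proved that
\begin{equation}\label{white}
\WF^{1/2}(u(t))=\exp(tH_{\im q})\big(\WF^{1/2}(u_0)\cap S\big),\qquad u_0\in\Sw'(\R^n),\ t>0.
\end{equation}
Here $\WF^{1/2}$ is H\"ormander's global analytic wavefront set \cite{H2}, and $S$ is the singular space of Hitrik and Pravda-Starov \cite{HP}.

For quadratic Hamiltonians, the inclusion $\subset$ had been obtained earlier for Gabor singularities in \cite{PRW}, with time dependence in \cite{P}, and for $s$-Gelfand-Shilov singularities with $s>1/2$ in \cite{CW}. Quantitative smoothing estimates are given in \cite{HPV,AB}. For real non-quadratic analytic Hamiltonians, Cordero, Nicola and Rodino \cite{CNR} proved propagation at the level $s=1$, and they found an obstruction to the same theory for $s<1$ in \cite{CNR2}. Martinez, Nakamura and Sordoni \cite{MNS} used an analytic homogeneous wavefront set to prove smoothing for long-range perturbations of the free equation. To our knowledge, the identity \eqref{white} has not been extended beyond quadratic Hamiltonians, and its proof in \cite{W} depends on the propagator being metaplectic. Our purpose is to make this extension and to find its limits.

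We identify $(x,\xi)\in\R^{2n}$ with $z=(x-i\xi)/\sqrt2\in\C^n$. The coherent state centered at $z$ is
\[
\phi_z(y)=\pi^{-n/4}\exp\Big(-\tfrac12|z|^2-\tfrac12\bar z\cdot\bar z+\sqrt2\,\bar z\cdot y-\tfrac12y\cdot y\Big).
\]
Let $\G=\Sw^{1/2}_{1/2}(\R^n)$ be the space of Gelfand-Shilov test functions, and let $\G'\supset\Sw'$ be its dual. Write $d\mu$ for $\pi^{-n}$ times Lebesgue measure on $\C^n$, and put
\[
Vu(z)=(u,\phi_z),\qquad \norm{u}_\beta^2=\int|Vu(z)|^2e^{-\beta|z|^2}\,d\mu(z),\qquad u\in\G'.
\]
Then $\norm{\cdot}_0$ is the $L^2$ norm. We give $\G'$ the Fr\'echet topology defined by the norms with $\beta>0$, and a \emph{solution} of \eqref{ivp} is understood to lie in $C^1([0,T];\G')$. A point $z_0\ne0$ lies outside $\WF^{1/2}(u)$ when $|Vu(z)|\le Ce^{-c|z|^2}$ in a conic neighborhood of $z_0$, for some $C,c>0$.

Given continuous operators $P(t):\G\to\G'$, we define their kernels and Wick symbols by
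\[
K(t,z,w)=(P(t)\phi_w,\phi_z),\qquad p(t,z)=K(t,z,z).
\]
We call $P$ \emph{admissible} if $K$ is continuous and, for some $C_0\ge1$,
\begin{align}
|K(t,z,w)|&\le C_0\jb{z}^2e^{-|z-w|^2/C_0},\tag{H1}\label{H1}\\
|\p^\alpha_{x,\xi}p(t,z)|&\le C_0^{1+|\alpha|}\alpha!\,\jb{z}^{2-|\alpha|},\qquad\alpha\in\mathbb N^{2n}.\tag{H2}\label{H2}
\end{align}
The first condition expresses microlocality at the Gaussian scale, and implies that $P(t)$ acts on $\G'$. The second says that $p$ is an analytic symbol of order two. We say that $P$ has \emph{principal symbol} $q$ if $\lambda^{-2}p(t,\lambda z)\to q(t,z)$ as $\lambda\to\infty$, uniformly for $|z|\le1$ and $0\le t\le T$. In that case $\kappa_t$ denotes the Hamilton flow of $\im q$ from time $0$ to time $t$, and the \emph{singular set} is
\[
S_t=\{z:\ \re q(s,\kappa_s(z))=0\text{ for }0\le s\le t\}.
\]

\begin{theorem}\label{main}
Let $P$ be admissible with principal symbol $q$, and assume $\re q\ge0$. For every $u_0\in\G'$ the problem \eqref{ivp} has a unique solution, and
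\begin{equation}\label{identity}
\WF^{1/2}(u(t))=\kappa_t\big(\WF^{1/2}(u_0)\cap S_t\big),\qquad0<t\le T.
\end{equation}
If $q$ is independent of $t$, then $S_t\setminus0=\{z\ne0:H_{\im q}^k\re q(z)=0\text{ for all }k\ge0\}$ for every $t>0$.
\end{theorem}

\begin{remark}
Every function $q$ that is positively homogeneous of degree two and real analytic off the origin is the principal symbol of an admissible operator, namely its anti-Wick quantization (Proposition \ref{antiwick}). One may add any admissible term with symbol $o(|z|^2)$, whatever its sign. If $q$ is a quadratic form, then $q^w$ is admissible and $S_t$ is the singular space, so Theorem \ref{main} contains \eqref{white}. In general $\kappa_t$ is nonlinear and $S_t$ is not a subspace.
\end{remark}

Theorem \ref{main} comes from an estimate that holds at every point of phase space and needs no principal symbol. We define the \emph{decay function} of $u\in\G'$ by
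\[
d_u(z)=\min\Big\{|z|^2,\ \inf_{w\in\C^n}\big(|z-w|^2+\ell_u(w)\big)\Big\},\qquad\ell_u=\log^+\frac1{|Vu|}.
\]
Up to a factor of two, $d_u(z)$ is the largest $r\le|z|^2$ such that $|Vu|\le e^{-r}$ on the open ball of radius $\sqrt r$ about $z$.

\begin{theorem}\label{twosided}
Let $P$ be admissible and let $\chi_t$ be the Hamilton flow of $\im p$. Let $\epsilon\ge0$, $L\ge1$ and $E(z)=L+\epsilon|z|^2$. If $\re p\ge-E$ and $u$ is a solution with $\norm{u_0}_\epsilon\le e^L$, then
\begin{equation}\label{twosidedeq}
E(z)+d_{u(t)}(\chi_t(z))\ \asymp\ E(z)+d_{u_0}(z)+\int_0^t|\re p(s,\chi_s(z))|\,ds
\end{equation}
for all $z\in\C^n$ and $0\le t\le T$. The implied constants depend only on $n$, $T$ and $C_0$.
\end{theorem}

When $\re p$ is bounded below and $u_0\in L^2$, we may take $E$ constant. The lower bound for $d_{u(t)}$ is a smoothing estimate, with a rate given by the averaged real part as in the quadratic theory of \cite{HPV}. The upper bound is a microlocal form of backward uniqueness: up to a constant factor, no solution is smoothed at a better rate.

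Next we show that the hypotheses on sign, order and analyticity are needed.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $P$ be admissible and independent of $t$, with principal symbol $q$. If $\re q$ is negative somewhere, there is $u_0\in\Sw$ for which \eqref{ivp} has no solution for any $T>0$.
\item[(ii)] Let $n=2$ and $\nu>0$. If $P$ is the anti-Wick operator with symbol $q=|z_1|^2|z|^{2\nu}$, then \eqref{identity} fails for some $u_0\in\Sw$ and all $t>0$.
\item[(iii)] Let $n=1$, $c_k\ge0$ and $\sum_{k\ge1}c_k\le1/4$. Let $P$ be the self-adjoint anti-Wick operator with symbol $q=|z|^2(1-2\sum c_k\cos(k\arg z))$, and let $t>0$. Then \eqref{identity} holds for all $u_0\in L^2$ if and only if $q$ is analytic off the origin.
\end{enumerate}
\end{theorem}

By (i), for a time-independent admissible operator with a principal symbol, solvability of \eqref{ivp} for all data already implies \eqref{identity}. In (iii) the decay of $c_k$ may be arbitrarily close to exponential, so no Gevrey condition can replace analyticity.

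Condition \eqref{H1} is needed as well. The next result explains why we do not simply use the Weyl quantization of a homogeneous symbol.

\begin{theorem}\label{weyl}
Let $q$ be positively homogeneous of degree two and analytic off the origin, with $\re q\ge0$, and let $P=q^w$.
\begin{enumerate}
\item[(i)] If $q$ is even, every solution $u\in C^1([0,T];\Sw')$ satisfies \eqref{identity} with $\WF^{1/2}$ replaced on both sides by $\WF^{1/2}\cup(-\WF^{1/2})$.
\item[(ii)] If $\re q=0$, then \eqref{identity} itself holds for all $u_0\in L^2$ and all $t>0$ if and only if $q$ is a quadratic form.
\end{enumerate}
\end{theorem}

Finally we consider differential operators $P(t)=\sum_{|\alpha|\le m}c_\alpha(t,x)D^\alpha$, where each $x$-derivative of each $c_\alpha$ is continuous and polynomially bounded. No global identity can hold in general. For example, $P=i(1+x^2)^{-1}$ turns a Gaussian into a function that is not entire. However, the identity holds on each trajectory along which the coefficients are analytic. To include operators of higher order, fix $\tau\in(-1,1)$ and put
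\[
u^\lambda(x)=u(\lambda^\tau x),\qquad c^\lambda_\alpha(t,x)=\lambda^{(1-\tau)|\alpha|-2}c_\alpha(t,\lambda^{1+\tau}x).
\]
We say that $z_0\ne0$ lies outside $\WF_\tau(u)$ if there is $c>0$ with
\begin{equation}\label{wftau}
|Vu^\lambda(\lambda z)|\le e^{-c\lambda^2}\quad\text{for }|z-z_0|\le c\text{ and all large }\lambda.
\end{equation}
Thus $\WF_0=\WF^{1/2}$. In general $\WF_\tau$ is an analogue of the anisotropic wavefront sets of \cite{Wa} for the critical Gelfand-Shilov indices $(1\pm\tau)/2$.

\begin{theorem}\label{diff}
Let $\Omega\subset\C^n$ be open. Suppose that for large $\lambda$ the functions $c^\lambda_\alpha(t,\cdot)$ extend holomorphically from $\Omega\cap\R^n$ to $\Omega$, and converge uniformly on $[0,T]\times\Omega$ to bounded limits $c_\alpha^\infty$. Put $q=\sum c^\infty_\alpha(t,x)\xi^\alpha$. Let $z_t=(x_t,\xi_t)\ne0$, $0\le t\le T$, be an integral curve of $H_{\im q}$ with $x_t\in\Omega$, and assume $\re q\ge0$ near its graph. Then, for every solution $u\in C^1([0,T];\Sw')$ and $0<t\le T$,
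\[
z_t\in\WF_\tau(u(t))\iff z_0\in\WF_\tau(u_0)\ \text{ and }\ \re q(s,z_s)=0\text{ for }0\le s\le t.
\]
\end{theorem}

With $\tau=0$ this covers, on trajectories avoiding $x=0$, the Kramers-Fokker-Planck operator $-\Delta_v+|v|^2/4+v\cdot\p_x-\nabla W(x)\cdot\p_v$, where $W$ is real and smooth, and is analytic and homogeneous of degree two for large $|x|$. With $\tau=1-2/m$ it covers all nonzero trajectories of $h(D)+Bx\cdot\p_x$, where $B$ is a real matrix and $h$ is a polynomial of degree $m\ge2$ whose leading part has nonnegative real part.

Our proof uses no formula for the propagator. We follow the mass of $|Vu(t)|^2$ against a Gaussian whose center moves along a trajectory of $H_{\im p}$. This motion cancels the linear Taylor term of $\im p$, and the lower bound on $\re p$ controls the linear term of $\re p$. The quadratic remainder is absorbed by changing the width of the Gaussian. Narrowing it gives one half of \eqref{twosidedeq}, and widening it gives the other.

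The underlying tool, Proposition \ref{qm}, is a variant of the quantization-multiplication formula of C\'ordoba and Fefferman \cite{CF} and Sj\"ostrand \cite{Sj2}. The use of such formulas with exponential weights is developed in \cite{M,MNS}. The persistence of analytic singularities along real bicharacteristics of complex symbols goes back to Hanges \cite{Ha}; see also \cite{Sj}.

Sections 2 and 3 contain preliminaries. In Section 4 we prove the weighted estimates and solve \eqref{ivp}. Section 5 gives the estimate along a single trajectory and deduces Theorems \ref{main} and \ref{twosided}. The other three theorems are proved in Sections 6--8.

\medskip
\noindent{\bf Notation}
\begin{itemize}
\item $C,c$ are positive constants that may vary, and $A\asymp B$ means $cB\le A\le CB$.
\item The product $z\cdot w$ is bilinear, $z^2=z\cdot z$, and $\jb z=(1+|z|^2)^{1/2}$.
\item Hamilton's equations for a real function $b$ read $\dot z=i\p_{\bar z}b$ in our coordinates.
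\item $\omega$ is a fixed smooth cutoff with values in $[0,1]$, equal to $1$ for $|y|\le1$ and supported in $|y|<2$.
\end{itemize}

\section{The Bargmann Transform and Wick Symbols}

The Bargmann transform $\T u=e^{|z|^2/2}Vu$ is a metaplectic FBI transform with weight $|z|^2/2$. We recall the following facts from \cite{H2,CS}. The map $\T$ is a bijection from $\G'$ onto the entire functions that are $O(e^{(1/2+\epsilon)|z|^2})$ for every $\epsilon>0$. The set $\WF^{1/2}(u)$ does not depend on the FBI transform used, and it is empty exactly when $u\in\G$.

The Hermite functions $e_\alpha$ satisfy $\T e_\alpha=z^\alpha/\sqrt{\alpha!}$. They are orthogonal for every norm $\norm\cdot_\beta$ with $\beta>-1$, and $\norm{e_\alpha}_\beta^2=(1+\beta)^{-|\alpha|-n}$. Since $e^{|y|^2/2}|Vu(w+y)|$ is the modulus of an entire function of $y$, we have
\begin{equation}\label{submean}
|Vu(w)|^2\le C\int_{|z-w|\le1/2}|Vu(z)|^2\,d\mu(z).
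\end{equation}
It follows that $u\in\G$ if and only if its Hermite coefficients decay exponentially.

We have $(\phi_w,\phi_z)=e^{z\cdot\bar w-|z|^2/2-|w|^2/2}$, which has modulus $e^{-|z-w|^2/2}$. Suppressing $t$, we can therefore write the kernel of an operator as
\begin{equation}\label{kernel}
K(z,w)=a(z,\bar w)(\phi_w,\phi_z),\qquad p(z)=a(z,\bar z),
\end{equation}
with $a$ entire on $\C^{2n}$. By Taylor's formula and Cauchy's inequalities, \eqref{H2} is equivalent to the existence of $C>0$ and $0<c_0\le1$ such that
\begin{equation}\label{cone}
|a(z',\theta)|\le C\jb z^2\quad\text{when }|z'-z|,\ |\theta-\bar z|\le c_0\jb z.
\end{equation}
The inversion formula for $V$ gives
\begin{equation}\label{action}
V(Pu)(z)=\int K(z,w)Vu(w)\,d\mu(w).
\end{equation}
Under \eqref{H1}, the function $e^{-2\beta|z|^2}K(z,w)e^{\beta|w|^2/2}$ is square integrable for $0<\beta<1/C_0$. Hence \eqref{action} extends $P$ to $\G'$, with
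\begin{equation}\label{bounded}
\norm{P(t)u}_{4\beta}\le C_\beta\norm u_\beta .
\end{equation}
By dominated convergence, $P(t)$ is continuous in $t$ for the corresponding operator norms.

To verify our hypotheses in examples we use a standard contour deformation.

\begin{lemma}\label{contour}
Let $R\ge1$ and let $f$ be measurable on $\R^d$, with $|f(y)|\le A\jb y^k$. Suppose that $f$ extends holomorphically to the complex ball $|y|<3R$, with $|f|\le A$ there. Then
\[
\Big|\int f(y)e^{-y^2+2iy\cdot v}\,dy\Big|\le C_{d,k}\,A\,e^{-\min(|v|,R/2)^2},\qquad v\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $v'$ have the direction of $v$ and length $s=\min(|v|,R/2)$. Deform $\R^d$ to the contour $y+i\omega(y/R)v'$, whose Jacobian is bounded. On it, the real part of the exponent is at most
\[
-|y|^2-s^2+(1-\omega(y/R))^2s^2\le-s^2-\tfrac34|y|^2,
\]
because $|y|\ge2s$ wherever $\omega(y/R)\ne1$.
\end{proof}

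\begin{proposition}\label{antiwick}
Let $b$ be measurable and locally bounded, and let it satisfy \eqref{H2} outside a compact set. Then its convolution with any radial Gaussian satisfies \eqref{H2}, and the anti-Wick operator
\[
Pu=\int b(\zeta)Vu(\zeta)\phi_\zeta\,d\mu(\zeta)
\]
is admissible. If $b=q+o(|z|^2)$ with $q$ continuous and homogeneous of degree two, then $P$ has principal symbol $q$.
\end{proposition}

\begin{proof}
After scaling, the convolution at a complex point $X+iv\in\C^{2n}$ is a constant times
\[
e^{v^2}\int b(X+Y)e^{-Y^2+2iY\cdot v}\,dY.
\]
For large $X$, Lemma \ref{contour} with $R=c|X|$ bounds this by $C|X|^2$ when $|v|\le R/2$. As the convolution is entire, \eqref{H2} follows. The Wick symbol of $P$ is $\int b(\zeta)e^{-|z-\zeta|^2}d\mu(\zeta)$, which gives \eqref{H2} for $P$ and also the last assertion. Finally
\[
|K(z,w)|\le C\int\jb\zeta^2e^{-|z-\zeta|^2/2-|w-\zeta|^2/2}\,d\mu(\zeta)\le C\jb{z+w}^2e^{-|z-w|^2/4},
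\]
which implies \eqref{H1}.
\end{proof}

The same proof applies to symbols depending continuously on $t$ with uniform bounds. For a quadratic form $q$, the operator $q^w$ differs from the anti-Wick operator by a constant, so it is admissible.

\section{The Decay Function and the $1/2$-Gelfand-Shilov Wavefront Set}

The decay function allows us to test for a singularity along a single ray.

\begin{lemma}\label{decay}
The function $\sqrt{d_u}$ is $1$-Lipschitz. For any family $u^\lambda$ in $\G'$ and any $z_0\ne0$, the estimate \eqref{wftau} holds for some $c>0$ if and only if $\liminf_{\lambda\to\infty}\lambda^{-2}d_{u^\lambda}(\lambda z_0)>0$. In particular,
\[
\WF^{1/2}(u)=\{z\ne0:\Delta_u(z)=0\},\qquad\Delta_u(z):=\liminf_{\lambda\to\infty}\lambda^{-2}d_u(\lambda z).
\]
\end{lemma}

\begin{proof}
The function $\sqrt{d_u}$ is an infimum of $1$-Lipschitz functions. If \eqref{wftau} holds, every $w$ satisfies $|w-\lambda z_0|\ge c\lambda$ or $\ell_{u^\lambda}(w)\ge c\lambda^2$. Hence $d_{u^\lambda}(\lambda z_0)\ge\min(|z_0|^2,c^2,c)\lambda^2$. Conversely, suppose $d_{u^\lambda}(\lambda z_0)\ge2c\lambda^2$ with $0<c\le1$. Then $\ell_{u^\lambda}(\lambda z)\ge c\lambda^2$ for $|z-z_0|\le c$, which is \eqref{wftau}.
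\end{proof}

We shall also need data that are singular on one ray. Let $|z_0|=1$, and let $b_j\ge0$ be summable. Then $u_0=\sum_{j\ge1}b_j\phi_{2^jz_0}$ lies in $L^2$ and satisfies
\begin{equation}\label{ray}
|Vu_0(z)|\le Ce^{-\operatorname{dist}(z,\R_+z_0)^2/2},\qquad|Vu_0(2^jz_0)|\ge b_j-Ce^{-4^j/8}.
\end{equation}

\section{Weighted Estimates and the Initial Value Problem}

Let $K$ be any kernel of the form \eqref{kernel} with $a$ entire. For $\rho>0$ and $u\in\G'$ we truncate \eqref{action} by setting
\[
K_\rho u(z)=\int\omega\Big(\frac{w-z}\rho\Big)K(z,w)Vu(w)\,d\mu(w).
\]
In the next two statements, $C$ depends only on $n$ and $C_1$.

\begin{lemma}\label{pointwise}
Fix $z$, and suppose $|a(z,\theta')|\le C_1\rho^2$ for $|\theta'-\bar z|\le3\rho$. Let $|\eta|\le\rho/8$, $\theta=\bar z+\eta$ and $U=\T u$. Then
\[
\Big|K_\rho u(z)-e^{-|z|^2/2}\Big(a(z,\theta)U(z)+\p_\theta a(z,\theta)\cdot\big(\p_zU(z)-\theta U(z)\big)\Big)\Big|\le CW,
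\]
where
\[
W=\int e^{-|y|^2/4-\re(y\cdot\eta)}|Vu(z+y)|\,d\mu(y).
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ put
\[
G_s(y)=e^{-|z|^2/2-y\cdot(\bar z+\bar y+s\eta)}\,a(z,\bar z+\bar y+s\eta)\,U(z+y).
\]
Then $K_\rho u(z)=\int\omega(y/\rho)G_0\,d\mu$, and
\[
|G_s(y)|=|a(z,\bar z+\bar y+s\eta)|\,e^{-|y|^2/2-s\re(y\cdot\eta)}|Vu(z+y)|.
\]
Since $\p_sG_s=\eta\cdot\p_{\bar y}G_s$, integration by parts gives
\[
\int\omega(y/\rho)(G_1-G_0)\,d\mu=-\int_0^1\!\!\int\big(\eta\cdot\p_{\bar y}[\omega(y/\rho)]\big)G_s\,d\mu\,ds.
\]
The first factor on the right is bounded and is supported in $\rho\le|y|\le2\rho$. There $|a|\le C_1|y|^2$ and $|y\cdot\eta|\le|y|^2/8$. So the right side is $O(W)$.

Next, for all $y\in\C^n$,
\[
\big|\omega(y/\rho)a(z,\theta+\bar y)-a(z,\theta)-\p_\theta a(z,\theta)\cdot\bar y\big|\le C|y|^2.
\]
For $|y|\le\rho$ this follows from Taylor's formula and Cauchy's inequalities. For $|y|\ge\rho$ each term is $O(|y|^2)$. With $h(y)=e^{-y\cdot\theta}U(z+y)$ we obtain
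\[
K_\rho u(z)=e^{-|z|^2/2}\int e^{-|y|^2}\big(a(z,\theta)+\p_\theta a(z,\theta)\cdot\bar y\big)h(y)\,d\mu(y)+O(W).
\]
As $h$ is entire, $\int e^{-|y|^2}h\,d\mu=h(0)$ and $\int e^{-|y|^2}\bar y\,h\,d\mu=\p h(0)$. The lemma follows.
\end{proof}

\begin{proposition}\label{qm}
Let $\zeta\in\C^n$ and $0<\beta\le1/16$, and put
\[
\psi(z)=\beta|z-\zeta|^2,\qquad\theta(z)=\bar z+\beta\,\overline{(z-\zeta)}.
\]
Let $f\in C^1(\C^n;[0,1])$, and let $\rho(z)=O(\jb z)$ be positive and continuous. Suppose that for every $z\in\operatorname{supp}f$ we have $\beta|z-\zeta|\le\rho(z)/8$, $|\nabla f(z)|\le C_1/\rho(z)$, and
\[
|a(z',\theta')|\le C_1\rho(z)^2\quad\text{when }|z'-z|,\ |\theta'-\bar z|\le3\rho(z).
\]
Then, for all $u\in\G'$,
\[
\Big|\int f\,\big(K_{\rho(z)}u(z)-a(z,\theta(z))Vu(z)\big)\,\overline{Vu(z)}\,e^{-\psi}\,d\mu\Big|\le C\int|Vu|^2e^{-\psi}\,d\mu.
\]
\end{proposition}

\begin{proof}
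Apply Lemma \ref{pointwise} with $\eta=\p_z\psi(z)$. Since $\psi(z+y)=\psi(z)+2\re(y\cdot\eta)+\beta|y|^2$, the function $e^{-\psi/2}W$ is bounded by the convolution of $e^{-\psi/2}|Vu|$ with $e^{-|y|^2/8}$. Young's inequality bounds its contribution. For the term containing $\p_\theta a$ we use
\[
(\p_zU-\theta(z)U)\,\overline U\,e^{-|z|^2-\psi}=\p_z\big(|Vu|^2e^{-\psi}\big)
\]
and integrate by parts. There is no boundary term, because $|Vu|^2e^{-\psi}$ has Gaussian decay. By Cauchy's inequalities, $\p_z\cdot\big(f\,\p_\theta a(z,\theta(z))\big)=O(1)$.
\end{proof}

\begin{proposition}\label{wellposed}
Let $P$ be admissible. There are $M,\epsilon_0>0$, depending only on $n,T,C_0$, with the following property. If $0<\epsilon\le\epsilon_0$, $L\ge1$ and $\re p\ge-L-\epsilon|z|^2$, then every solution satisfies
\begin{equation}\label{energy}
\norm{u(t)}_{\epsilon e^{Mt}}\le e^{MLt}\norm{u_0}_\epsilon.
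\end{equation}
If such an $L$ exists for every $\epsilon>0$, then \eqref{ivp} has a unique solution for each $u_0\in\G'$.
\end{proposition}

\begin{proof}
Let $\beta>0$ be small. By \eqref{cone}, Proposition \ref{qm} applies with $f=1$, $\zeta=0$ and $\rho(z)=c_0\jb z/3$. If $|w-z|\ge\rho(z)$, then $\jb z+|w|\le C|w-z|$, so \eqref{H1} gives
\[
|K(z,w)|e^{\beta(|w|^2-|z|^2)/2}\le Ce^{-c|z-w|^2}.
\]
The part of \eqref{action} removed by the truncation is thus bounded for the weighted norm, uniformly in $\beta$. Since $a(z,(1+\beta)\bar z)=p(z)+O(\beta\jb z^2)$, we conclude that
\[
\re(Pu,u)_\beta\ge\int\big(\re p-C\beta|z|^2-C\big)|Vu|^2e^{-\beta|z|^2}\,d\mu.
\]
Take $M=2C+2$ and $\beta(t)=\epsilon e^{Mt}$, which stays small if $\epsilon_0$ is small. Then $\frac d{dt}\norm u^2_{\beta(t)}\le2ML\norm u^2_{\beta(t)}$. This proves \eqref{energy}, and hence uniqueness.

For existence, let $\Pi_N$ be the projection onto the span of the $e_\alpha$ with $|\alpha|\le N$. Solve the finite system $\p_tu_N+\Pi_NP(t)u_N=0$ with $u_N(0)=\Pi_Nu_0$. Because $\Pi_N$ is orthogonal for every $\beta$, the estimate \eqref{energy} holds for $u_N$. Together with \eqref{bounded}, this shows that $u_N$ and $\p_tu_N$ are bounded in $\G'$, uniformly in $N$ and $t$. Bounded subsets of $\G'$ are relatively compact, by \eqref{submean} and Montel's theorem. By the Arzel\`a-Ascoli theorem a subsequence converges in $C([0,T];\G')$. The limit satisfies $u(t)=u_0-\int_0^tP(s)u(s)\,ds$, so it is a solution.
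\end{proof}

\section{Propagation Along a Trajectory and the Proofs of Theorems \ref{main} and \ref{twosided}}

The following proposition is the main step. It involves the symbol only near one trajectory.

\begin{proposition}\label{local}
Let $a(t,z,\theta)$ be continuous, and entire in $(z,\theta)$, and define $K$ and $p$ by \eqref{kernel}. Let $u\in C^1([0,T];\G')$, and let $z_t$ be an integral curve of $H_{\im p}$. Let $B,C_1,\rho\ge1$ be constants with $\rho\le|z_t|$, and assume that for $0\le t\le T$:
\begin{enumerate}
\item[(a)] $|a(t,z,\theta)|\le C_1\rho^2$ when $|z-z_t|,\ |\theta-\bar z_t|\le5\rho$;
\item[(b)] $\re p(t,z)\ge-B$ when $|z-z_t|\le\rho$;
\item[(c)] $|Vu(t,z)|\le\exp\big(B(1+|z-z_t|^2/\rho^2)\big)$ for all $z$;
\item[(d)] $|\p_tVu(t,z)+K_\rho u(t,z)|\le e^{B-\rho^2/C_1}$ when $|z-z_t|\le2\rho$.
\end{enumerate}
Put $m(t)=\min(\rho^2,d_{u(t)}(z_t))$ and $g(t)=\re p(t,z_t)$. Then
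\begin{equation}\label{localeq}
B+m(t)\asymp B+m(0)+\int_0^t|g(s)|\,ds,
\end{equation}
with constants depending only on $n$, $T$ and $C_1$.
\end{proposition}

\begin{proof}
Let $\gamma=1/(256C_1)$. Since $m\le\rho^2$ and $|g|\le C_1\rho^2$, we may assume $B\le\gamma\rho^2$. On a subinterval of $[0,T]$, let $\beta(t)$ be an affine function with values in $[1/32,1/16]$, to be chosen later. Write $y=z-z_t$, and set
\[
I(t)=\int\omega(y/\rho)|Vu(t,z)|^2e^{-\beta(t)|y|^2}\,d\mu(z),\qquad N(t)=-\log\big(I(t)+e^{-\gamma\rho^2}\big).
\]

\emph{Step 1: comparison of $N$ and $m$.} We claim that, for any choice of $\beta$,
\begin{equation}\label{compare}
\gamma m-CB\le N\le4m+C.
\end{equation}
Let $\ell=\ell_{u(t)}$. For $|y|\le2\rho$, condition (c) gives $|Vu|\le e^{5B-\ell}$. Also $2\ell+\beta|y|^2\ge(m+|y|^2)/64$. Thus $I\le Ce^{10B-m/64}$, which gives the first inequality.

The second is clear if $m\ge\rho^2/4$. Otherwise, since $\rho\le|z_t|$, there is a point $w$ with $|w-z_t|^2+\ell(w)=m$. On the ball $|z-w|\le1/2$ we have $|y|\le\rho$ and $\beta|y|^2\le m+1$. As $|Vu(w)|\ge e^{-m}$, the estimate \eqref{submean} gives $I\ge ce^{-3m}$. This proves \eqref{compare}.

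\emph{Step 2: the derivative of $I$.} By (c) and $B\le\gamma\rho^2$,
\[
\int_{|y|\ge\rho}|Vu|^2e^{-\beta|y|^2}\,d\mu\le\int_{|y|\ge\rho}e^{-|y|^2/64}\,d\mu\le Ce^{-\gamma\rho^2}.
\]
So the integral defining $I$, taken without the cutoff, is $O(I+e^{-\gamma\rho^2})$. By (a) we have $|\dot z_t|\le C\rho$, so the time derivative of the cutoff is bounded. By (c) and (d), replacing $\p_tVu$ by $-K_\rho u$ changes $I'$ by at most $C\rho^{2n}e^{6B-\rho^2/C_1}\le Ce^{-\gamma\rho^2}$. Proposition \ref{qm}, with $\zeta=z_t$ and $f=\omega(y/\rho)$, now gives
\begin{equation}\label{derivative}
I'=-\int\omega(y/\rho)\,Q\,|Vu|^2e^{-\beta|y|^2}\,d\mu+O\big(I+e^{-\gamma\rho^2}\big),
\end{equation}
where
\[
Q=2\re a\big(t,z_t+y,\bar z_t+(1+\beta)\bar y\big)+\beta'|y|^2-2\beta\re(\dot z_t\cdot\bar y).
\]

\emph{Step 3: the size of $Q$.} For $|y|\le2\rho$, condition (a) and Taylor's formula give
\[
a\big(t,z_t+y,\bar z_t+(1+\beta)\bar y\big)=p+dp(y)+\beta\,\p_{\bar z}p\cdot\bar y+O(|y|^2),
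\]
where $p$ and its derivatives are evaluated at $(t,z_t)$. Hamilton's equation says that $\p_{\bar z}p-\dot z_t=\p_{\bar z}\re p$. Hence $\im p$ drops out of the linear part of $Q$, and
\[
Q=2g+\beta'|y|^2+O\big(|\nabla\re p(t,z_t)|\,|y|+|y|^2\big).
\]
On the ball $|y|\le\rho$, the function $\re p+B$ is nonnegative and has bounded second derivatives. We evaluate it at distance $c\sqrt{|g|+B}\le\rho$ from $z_t$, in the direction opposite to its gradient. This gives Glaeser's inequality $|\nabla\re p(t,z_t)|^2\le C(|g|+B)$. Consequently there is $M\ge1$, depending only on $n$ and $C_1$, such that
\begin{equation}\label{Q}
\big|Q-2g-\beta'|y|^2\big|\le|g|+B+M|y|^2,\qquad|y|\le2\rho.
\end{equation}

\emph{Step 4: two choices of $\beta$.} Let $0\le t_2-t_1\le1/(32M)$, and put $A=\int_{t_1}^{t_2}|g|\,dt$.

First take $\beta(t)=1/32+M(t-t_1)$. By (b) we have $g\ge|g|-2B$, so \eqref{Q} gives $Q\ge|g|-5B$. Then \eqref{derivative} yields $I'\le(CB-|g|)I+Ce^{-\gamma\rho^2}$, and therefore
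\[
I(t_2)+e^{-\gamma\rho^2}\le e^{CB}\big(e^{-A}I(t_1)+e^{-\gamma\rho^2}\big).
\]
Thus $N(t_2)\ge\min(N(t_1)+A,\gamma\rho^2)-CB$. Using \eqref{compare} and $m(t_1)+A\le C\rho^2$, we obtain
\[
m(t_1)+A\le C(m(t_2)+B).
\]

Next take $\beta(t)=1/16-M(t-t_1)$. Now \eqref{Q} gives $Q\le3|g|+B$, so \eqref{derivative} yields $N'\le3|g|+CB$. Integrating and using \eqref{compare}, we obtain
\[
m(t_2)\le C(m(t_1)+A+B).
\]

Together these show that $B+m(t_2)\asymp B+m(t_1)+A$. Iterating over at most $1+32MT$ intervals proves \eqref{localeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}]
By \eqref{H2} and Gronwall's lemma, $\chi_t$ is globally defined and $\jb{\chi_t(z)}\asymp\jb z$. All terms of \eqref{twosidedeq} other than $E(z)$ are therefore $O(\jb z^2)$. So we may assume that $|z|$ is large and $\epsilon$ is small, in terms of $n,T,C_0$. We may also assume $\epsilon>0$, since the case $\epsilon=0$ follows by taking a limit. By \eqref{energy} and \eqref{submean},
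\begin{equation}\label{growth}
|Vu(t,w)|\le e^{CE(w)},\qquad w\in\C^n.
\end{equation}

Take $z_t=\chi_t(z)$ and $\rho=c_1|z|$, with $c_1$ so small that $5\rho\le c_0|z_t|$ for all $t$. Then (a) follows from \eqref{cone}. Since
\[
E(w)\le CE(z)\big(1+|w-z_t|^2/\rho^2\big),
\]
conditions (b) and (c) hold with $B=CE(z)$. For $|z'-z_t|\le2\rho$, the left side of (d) at $z'$ is at most
\begin{equation}\label{far}
\int_{|w-z'|\ge\rho}|K(t,z',w)Vu(t,w)|\,d\mu(w)\le C\rho^2e^{CE(z)}\int_{|y|\ge\rho}e^{-(1/C_0-C\epsilon)|y|^2}\,d\mu(y).
\end{equation}
This gives (d) after increasing the constants. Finally $m(t)\asymp d_{u(t)}(z_t)$, because $d_{u(t)}(z_t)\le|z_t|^2\le C\rho^2$. So \eqref{localeq} is \eqref{twosidedeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\re q\ge0$, for each $\epsilon>0$ there is $L\ge1$ with $\re p\ge-L-\epsilon|z|^2$ and $\norm{u_0}_\epsilon\le e^L$. Proposition \ref{wellposed} gives existence and uniqueness.

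The functions $p_\lambda(t,z)=\lambda^{-2}p(t,\lambda z)$ converge locally uniformly to $q$ and have uniformly bounded second derivatives in $z$. Their gradients therefore converge locally uniformly, and $\nabla q$ is Lipschitz in $z$. In particular $\kappa_t$ is a homeomorphism fixing $0$. The flow of $\im p_\lambda$ is $\lambda^{-1}\chi_t(\lambda\,\cdot)$, so Gronwall's lemma gives $\chi_t(\lambda z)=\lambda\kappa_t(z)+o(\lambda)$, uniformly in $t$.

Apply \eqref{twosidedeq} at $\lambda z$, divide by $\lambda^2$, and take the lower limit, using that $\sqrt{d_{u(t)}}$ is $1$-Lipschitz. The constants do not depend on $\epsilon$ or $L$, so we may then let $\epsilon\to0$. The result is
\[
\Delta_{u(t)}(\kappa_t(z))\asymp\Delta_{u_0}(z)+\int_0^t\re q(s,\kappa_s(z))\,ds.
\]
All the terms are nonnegative. Comparing zero sets and using Lemma \ref{decay} proves \eqref{identity}.

By \eqref{H2}, $q$ is analytic in $z\ne0$. If it is independent of $t$, then $s\mapsto\re q(\kappa_s(z))$ is analytic for $z\ne0$. Its derivatives at $s=0$ are $H^k_{\im q}\re q(z)$, which proves the last assertion.
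\end{proof}

If $q$ is a quadratic form with Hamilton matrix $F$, then $\re q(\kappa_sX)=0$ means $(\re F)e^{2s\im F}X=0$. Hence $S_t=\bigcap_j\ker[(\re F)(\im F)^j]\cap\R^{2n}$, which is the singular space appearing in \eqref{white}.

\section{Necessity of the Hypotheses and the Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (i)]
Let $|z_0|=1$ and $\re q(z_0)<0$, and let $u$ be a solution on $[0,T]$. After decreasing $T$, we have $\re q(\kappa_s(z_0))<0$ for $0\le s\le T$. We apply Proposition \ref{local} to $u(T-t)$, the operator $-P$ and the curve $\chi_{T-t}(\lambda z_0)$, with $\rho=c_1\lambda$.

If $c_1$ is small and $\lambda$ is large, then $-\re p\ge0$ within distance $\rho$ of the curve, so (b) holds. Since $u$ is bounded in $\G'$, the bound \eqref{growth} holds for every $\epsilon>0$ with some $L$. Conditions (a), (c) and (d) follow as in the proof of Theorem \ref{twosided}. We obtain
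\[
L+\epsilon\lambda^2+d_{u_0}(\lambda z_0)\ge c\lambda^2
\]
for large $\lambda$, with $c$ independent of $\epsilon$. Thus $z_0\notin\WF^{1/2}(u_0)$. But \eqref{ray} with $b_j=e^{-2^j}$ gives a Schwartz function that is singular at $z_0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Here $\kappa_t$ is the identity and $S_t=\{z_1=0\}$. Integration in polar coordinates gives
\[
Pe_\alpha=(\alpha_1+1)\frac{\Gamma(|\alpha|+3+\nu)}{\Gamma(|\alpha|+3)}\,e_\alpha.
\]
Let $\alpha(j)=(\lceil j^{1-\nu}\rceil,j)$ and $u_0=\sum_{j\ge1}e^{-\sqrt j}e_{\alpha(j)}\in\Sw$. The eigenvalue at $\alpha(j)$ is at least $c|\alpha(j)|$. So $e^{-tP}u_0\in\G$ for $t>0$, and the left side of \eqref{identity} is empty.

On the other hand, apply Cauchy's inequality to $\T u_0$ on the torus $|z_i|^2=\alpha_i$, where $\alpha=\alpha(j)$. It gives a point $w_j$ of this torus with
\[
|Vu_0(w_j)|\ge e^{-\sqrt j}\big(\alpha^\alpha e^{-|\alpha|}/\alpha!\big)^{1/2}=e^{-o(|w_j|^2)}.
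\]
Any limit point of $w_j/|w_j|$ belongs to $\WF^{1/2}(u_0)\cap S_t$.
\end{proof}

\begin{proof}[Proof of (iii)]
We have $|z|^2/2\le q\le3|z|^2/2$. The operator $P$ is defined by the closed form $\int q|Vu|^2d\mu$, and finite Hermite sums are a core for this form. Put $P_N=\Pi_NP\Pi_N$. By the convergence of Galerkin approximations, $(1+P_N)^{-1}\Pi_N\to(1+P)^{-1}$ strongly, and hence $e^{-tP_N}\Pi_N\to e^{-tP}$ strongly. Since $S_t=\{0\}$, the identity \eqref{identity} says that $e^{-tP}u_0\in\G$. If $q$ is analytic, then $e^{-tP}u_0$ is the solution constructed in Proposition \ref{wellposed}, and Theorem \ref{main} applies.

Conversely, suppose only that $e^{-tP}e_0\in\G$. Then $|(e^{-tP}e_0,e_l)|\le Ce^{-\sigma l}$ for some $\sigma>0$. The matrix of $P$ is symmetric, with entries
\[
(Pe_l,e_l)=l+1,\qquad(Pe_l,e_{l+k})=-c_k\,\gamma(l,k),\qquad\gamma(l,k)=\frac{\Gamma(l+k/2+2)}{\sqrt{l!\,(l+k)!}},\quad k\ge1.
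\]
Expand $e^{-tP_N}$ in a Dyson series about the diagonal part of $P_N$. Every term has nonnegative entries. Keep only the path $0\to k\to2k\to\dots\to mk$, with all $m$ transitions taking place in $[t-1/k,t]$, and let $N\to\infty$. For $k\ge1/t$ this gives
\[
(e^{-tP}e_0,e_{mk})\ge\frac{e^{-t-m}}{m!\,k^m}\,c_k^m\prod_{j=0}^{m-1}\gamma(jk,k).
\]
By Stirling's formula, $k^{-1}\log\gamma(jk,k)\to-s_j$ as $k\to\infty$, where
\[
s_j=\tfrac12\big(h(j)+h(j+1)\big)-h(j+\tfrac12),\qquad h(x)=x\log x.
\]
Therefore $\limsup_kk^{-1}\log c_k\le-\sigma+m^{-1}\sum_{j<m}s_j$ for every $m$. Since $h''(x)=1/x$, we have $s_j\to0$. Letting $m\to\infty$ shows that $c_k$ decays exponentially, so $q$ is analytic off the origin.
\end{proof}

\section{Homogeneous Weyl Symbols and the Proof of Theorem \ref{weyl}}

Let $\mathcal Ru(x)=u(-x)$, so that $\mathcal R\phi_w=\phi_{-w}$. Comparing Schwartz kernels shows that, for $f\in\Sw'(\R^{2n})$,
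\[
f^w\mathcal R=\tilde f^w,\qquad\tilde f(x,\xi)=\pi^{-n}\iint e^{2i(x\cdot\eta-y\cdot\xi)}f(y,\eta)\,dy\,d\eta.
\]
The Fourier transform of a homogeneous distribution that is analytic off the origin is again analytic off the origin \cite[Section 8.4]{H1}. So $\tilde q$ is analytic there, and it is homogeneous of degree $-2n-2$. Put $q_0=\omega q$ and $q_1=q-q_0$. Then $q_1$ is a Shubin symbol of order two, and $\tilde q_1$ decays rapidly at infinity with all its derivatives. Hence
\begin{equation}\label{split}
q^w=q_1^w+\tilde q_0^w\,\mathcal R,
\end{equation}
where $\tilde q_0$ is a Shubin symbol of order $-2n-2$ with principal part $\tilde q$. In particular $q^w$ acts on $\Sw$ and on $\Sw'$, and \eqref{action} holds for $u\in\Sw'$.

\begin{proof}[Proof of (i)]
The Wick symbol of $f^w$ is the convolution of $f$ with $\pi^{-n}e^{-X^2}$, where $X=(x,\xi)$. For $f=q$, it satisfies \eqref{H2} by Proposition \ref{antiwick}, and it equals $q+O(1)$. The distribution $\tilde q$ is the sum of a bounded function covered by Proposition \ref{antiwick} and a compactly supported distribution. The convolution of the latter with the Gaussian has Gaussian decay in a complex conic neighborhood of $\R^{2n}$. So the operators $q^w\pm q^w\mathcal R$ satisfy \eqref{H2} and have principal symbol $q$. If $K$ is the kernel of $q^w$, their kernels are
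\[
K^\pm(z,w)=K(z,w)\pm K(z,-w).
\]

Let $X,X'\in\R^{2n}$ correspond to $z,w$. By \eqref{kernel}, there is a real vector $v$ with $|v|=|X-X'|/2$ such that
\[
|K(z,w)|=\pi^{-n}\Big|\int q\Big(\frac{X+X'}2+Y\Big)e^{-Y^2+2iY\cdot v}\,dY\Big|.
\]
Lemma \ref{contour} with $R=c|z+w|$, or the trivial bound when $R<1$, gives
\[
|K(z,w)|\le C\jb{z+w}^2e^{-c\min(|z-w|,|z+w|)^2}.
\]
Thus $K^\pm$ satisfies \eqref{H1} on the half-space $\re(z\cdot\bar w)>0$, where $|z-w|\le|z+w|$.

Since $q$ is even, the even and odd parts $u_\pm$ of $u$ are solutions. As $Vu_\pm(-w)=\pm Vu_\pm(w)$, we have
\[
\p_tVu_\pm(z)+\int_{\re(z\cdot\bar w)>0}K^\pm(z,w)Vu_\pm(w)\,d\mu(w)=0.
\]
In Section 5, the proof of \eqref{identity} for a given solution used \eqref{H1} only to obtain \eqref{growth} and \eqref{far}. Here \eqref{growth} holds for every $\epsilon>0$ with some $L$, because $u_\pm$ is bounded in $\Sw'$. The ball $|w-z'|\le2\rho$ lies in the half-space, since $|z'|\ge3\rho$. So condition (d) for $K^\pm$ follows from \eqref{far} with the integral restricted to the half-space. We conclude that $u_+$ and $u_-$ both satisfy \eqref{identity}. It remains to note that
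\[
\WF^{1/2}(u)\cup\big(-\WF^{1/2}(u)\big)=\WF^{1/2}(u_+)\cup\WF^{1/2}(u_-).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
For quadratic forms the identity is \eqref{white}. Suppose that $q$ is not a polynomial and that \eqref{identity} holds. Then $\tilde q(-z_0)\ne0$ for some unit vector $z_0$. Choose a closed conic neighborhood $\Gamma$ of $z_0$ in $\C^n\setminus0$, disjoint from $-\Gamma$, such that $\tilde q_0$ is elliptic on $-\Gamma$.

We use the Gabor wavefront set $\WF_G(f)$, which consists of the directions near which $Vf$ fails to decay rapidly. Shubin operators do not enlarge it, and they preserve it where they are elliptic \cite{H2,RW}. By \eqref{split},
\begin{equation}\label{hypo}
\WF_G(f)\cup\WF_G(q^wf)\subset\Gamma\quad\Longrightarrow\quad f\in\Sw.
\end{equation}
Indeed, $\WF_G(\tilde q_0^w\mathcal Rf)$ then misses $-\Gamma$, so $\WF_G(\mathcal Rf)\subset-\Gamma$ is empty by ellipticity.

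Let $Q^s$ denote the Shubin-Sobolev spaces. Since $q_1$ is purely imaginary and of order two, the usual energy estimates show that $q_1^w$ generates a strongly continuous group on each $Q^s$. The last term of \eqref{split} is bounded on $Q^s$, so the same is true of $q^w$.

Take $u_0$ as in \eqref{ray} with $b_j=j^{-2}$. Then $u_0\in L^2\setminus\Sw$ and $\WF^{1/2}(u_0)=\R_+z_0$. By \eqref{identity}, $\WF^{1/2}(u(t))$ lies in the interior of $\Gamma$ for small $t>0$. Baire's theorem gives an integer $k$ and an interval $[t_1,t_2]$ of positive length on which $u(t)$ is bounded in the Banach space
\[
Y=\Big\{f\in L^2:\ \sup_{z\notin\Gamma}e^{|z|^2/k}|Vf(z)|<\infty\Big\}.
\]
Put $v(t)=\int_{t_1}^tu(s)\,ds$. Both $v(t)$ and $q^wv(t)=u(t_1)-u(t)$ are bounded in $Y$. By \eqref{hypo} and the closed graph theorem, $v(t)$ is bounded in every $Q^s$. Moreover, $v''=-q^wu$ is bounded in $Q^{-2}$. Apply Landau's inequality
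\[
\sup|h'|^2\le C\sup|h|\,\big(\sup|h|+\sup|h''|\big)
\]
on $[t_1,t_2]$ to each Hermite coefficient $h$ of $v$. It shows that the coefficients of $u(t)=v'(t)$ decay rapidly. Thus $u(t)\in\Sw$, and so $u_0=e^{tq^w}u(t)\in\Sw$, a contradiction.
\end{proof}

\section{Differential Operators and the Proof of Theorem \ref{diff}}

The function $u^\lambda$ solves \eqref{ivp} for the operator
\[
P^\lambda(t)=\lambda^2\sum_\alpha c_\alpha^\lambda(t,x/\lambda)(D/\lambda)^\alpha.
\]
Let $K^\lambda$, $a^\lambda$ and $p^\lambda$ be associated with $P^\lambda$ as in \eqref{kernel}. We shall verify the hypotheses of Proposition \ref{local} for large $\lambda$, with $C_1$ independent of $\lambda$ and $B=o(\lambda^2)$.

Choose $\delta>0$ so small that, for all $t$, the complex ball of radius $100\delta$ about $x_t$ lies in $\Omega$, $|z_t|\ge2\delta$, and $\re q(t,z)\ge0$ for $|z-z_t|\le2\delta$. Put $\rho=\delta\lambda$.

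We have $D^\alpha\phi_w(y)=h_\alpha(i(y-\sqrt2\bar w))\phi_w(y)$, where $h_\alpha(\xi)$ is $\xi^\alpha$ plus a polynomial of lower degree. Completing the square gives
\begin{equation}\label{diffsymbol}
a^\lambda(t,z,\theta)=\pi^{-n/2}\int f(y)e^{-(y-y_0)^2}\,dy,\qquad y_0=\frac{z+\theta}{\sqrt2},
\end{equation}
where
\[
f(y)=\sum_\alpha\lambda^{2-|\alpha|}c_\alpha^\lambda(t,y/\lambda)\,h_\alpha\big(i(y-\sqrt2\theta)\big).
\]
Suppose $|z-\lambda z_t|\le6\rho$ and $|\theta-\lambda\bar z_t|\le6\rho$, so that $|y_0-\lambda x_t|\le9\rho$. The function $y\mapsto f(\re y_0+y)$ is then holomorphic and $O(\lambda^2)$ for $|y|<54\rho$. At the remaining real points it is bounded by $C(\lambda+|y|)^k\le C\jb y^k$ for some $k$. Lemma \ref{contour} with $R=18\rho$ and $v=\im y_0$ gives $|a^\lambda|\le C\lambda^2$.

Taking $\theta=\bar z$ in \eqref{diffsymbol} shows that $\lambda^{-2}p^\lambda(t,\lambda z)\to q(t,z)$, uniformly for $|z-z_t|\le6\delta$. By Cauchy's inequalities the second derivatives are bounded for $|z-z_t|\le5\delta$, so the gradients converge there too. The integral curve of $H_{\im p^\lambda}$ starting at $\lambda z_0$ is therefore $z_t^\lambda=\lambda z_t+o(\lambda)$. Conditions (a) and (b) hold along $z_t^\lambda$, with $B=o(\lambda^2)$. Since $u$ is bounded in $\Sw'$, there is $k$ such that
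\begin{equation}\label{tempered}
|Vu^\lambda(t,w)|\le C(\lambda\jb w)^k.
\end{equation}
So (c) holds after adding $C\log\lambda$ to $B$.

For (d), let $z=(x,\xi)$ and $w=(x',\xi')$ satisfy $|z-z_t^\lambda|\le2\rho$ and $|w-z|\ge\rho$. By \eqref{diffsymbol} with $\theta=\bar w$,
\[
|K^\lambda(t,z,w)|=\pi^{-n/2}e^{-|x-x'|^2/4}\,\Big|\int f\Big(\frac{x+x'}2+y\Big)e^{-y^2+iy\cdot(\xi'-\xi)}\,dy\Big|.
\]
If $|x-x'|\ge\rho$, we use the Gaussian factor in front. Otherwise $|\xi-\xi'|\ge\rho$, and Lemma \ref{contour} applies with $R=\rho$. In both cases, after increasing $k$,
\[
|K^\lambda(t,z,w)|\le C(\lambda\jb w)^ke^{-\rho^2/4}.
\]
Also $K^\lambda(t,z,w)=(\phi_w,P^\lambda(t)^*\phi_z)$, and each Schwartz seminorm of $P^\lambda(t)^*\phi_z$ grows at most polynomially in $\lambda$. Hence \eqref{action} holds for $u^\lambda$, and $|K^\lambda|\le C_j\lambda^{k_j}\jb w^{-j}$ for every $j$. Take the geometric mean of the two bounds on $K^\lambda$, with $j$ large, and use \eqref{tempered}. For large $\lambda$ we get
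\[
\int_{|w-z|\ge\rho}|K^\lambda(t,z,w)Vu^\lambda(t,w)|\,d\mu(w)\le e^{-\rho^2/10},
\]
which gives (d).

Now put $\Delta(t)=\liminf_{\lambda\to\infty}\lambda^{-2}d_{u^\lambda(t)}(\lambda z_t)$. Divide \eqref{localeq} by $\lambda^2$ and use the Lipschitz bound of Lemma \ref{decay} to replace $z_t^\lambda$ by $\lambda z_t$. We find
\[
\min(\delta^2,\Delta(t))\asymp\min(\delta^2,\Delta(0))+\int_0^t\re q(s,z_s)\,ds.
\]
By Lemma \ref{decay}, $\Delta(t)=0$ exactly when $z_t\in\WF_\tau(u(t))$. This proves Theorem \ref{diff}.\qed

\end{document}
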